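# The degrees of freedom of the group Lasso through density points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the unbiased estimator of the degrees of freedom of the group Lasso obtained by Vaiter, Deledalle, Peyré, Fadili and Dossal for an arbitrary design. Their proof selects a special solution, continues it by the implicit function theorem, and discards an exceptional set by semialgebraic geometry. We show that all three steps can be avoided: it suffices to differentiate the optimality conditions at a Lebesgue density point. The resulting proof is short, and the formula it gives holds for every solution. Density points also show that the exceptional set of the original paper is negligible, so that its local results are recovered without semialgebraic geometry.

**Keywords** Group Lasso · Degrees of freedom · Density points · Unbiased risk estimation

## 1 Introduction

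### 1.1 Group Lasso

We observe $y=X\beta_0+\varepsilon\in\mathbb R^n$, where the design $X\in\mathbb R^{n\times p}$ is fixed and arbitrary. Given a partition $\mathcal B$ of $\{1,\dots,p\}$ into blocks and $\lambda>0$, the group Lasso (Bakin 1999; Yuan and Lin 2006) estimates $\beta_0$ by a solution of

$$
\min_{\beta\in\mathbb R^p}\ \tfrac12\|y-X\beta\|^2+\lambda\sum_{b\in\mathcal B}\|\beta_b\|. \tag{$\mathcal P(y)$}
$$

Solutions exist by coercivity. There may be many, but they all give the same prediction $\widehat\mu(y)=X\beta$ (Lemma 1).

### 1.2 Degrees of Freedom

Let $\mu_0=X\beta_0$ and $\varepsilon\sim\mathcal N(0,\sigma^2\mathrm{Id})$. The degrees of freedom (DOF) of $\widehat\mu$ are $df=\sigma^{-2}\sum_i\operatorname{cov}(y_i,\widehat\mu_i(y))$ (Efron 1986). Stein's lemma (Stein 1981) states that every Lipschitz map $g:\mathbb R^n\to\mathbb R^n$ satisfies

$$
\mathbb E\langle\varepsilon,g(y)\rangle=\sigma^2\,\mathbb E\operatorname{div}g(y). \tag{1}
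$$

Since $\widehat\mu$ is Lipschitz, the task is to compute its Jacobian almost everywhere. The obstacle is that neither the solution nor its support need be unique or stable under perturbations of $y$.

### 1.3 Contributions

We give a simpler proof of the DOF theorem of Vaiter et al. (2012b), in a stronger form where the solution is arbitrary (Theorems 1 and 3). The idea is to sort the observations into finitely many sets, according to a support and a rank. Almost every point of such a set can be approached within the set from every direction, and this is enough to differentiate the optimality conditions. No solution has to be selected or continued, and no transition space is needed. The only analytic tools are Stein's lemma, Rademacher's theorem and Lebesgue's density theorem.

Vaiter et al. (2012b) also parameterize solutions locally outside an explicit transition space, which they prove to be negligible. We recover these statements for the same space (Theorem 2), although the DOF theorem no longer depends on them. Theorems 2 and 3 below thus contain their Theorems 1, 2 and 3.

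### 1.4 Relation to prior works

The DOF of the Lasso were found by Zou et al. (2007) for an injective design, and by Tibshirani and Taylor (2012) and Dossal et al. (2013) in general. The formula of Tibshirani and Taylor allows any solution. Theorem 1 extends this feature to blocks, which appears to be new.

For the group Lasso, Yuan and Lin (2006) and Kato (2009) worked under orthogonality conditions. Vaiter et al. (2012a) and Bernardi et al. (2025) assume full column rank. The general case is due to Vaiter et al. (2012b), whose proof rests on the Tarski–Seidenberg principle and the dimension theory of semialgebraic sets. Its extension to partly smooth penalties (Vaiter et al. 2017) uses o-minimal geometry. For a random design with a density, Bellec and Zhang (2023) use the fact that the inactive optimality conditions are almost surely strict. This can fail for a fixed design, for instance when a block is duplicated. For strongly convex penalties, Bellec (2025) handles non-strict conditions through fits restricted to each candidate support.

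Differentiating at density points is a classical device. It is the standard way to show that the derivative of a Lipschitz map vanishes almost everywhere on a level set (Evans and Gariepy 1992). Lemma 1 is standard. Lemma 3 and the proof of Theorem 2(ii) are condensed versions of arguments of Vaiter et al. (2012b); for the support reduction, see also Liu and Zhang (2009). The proof of Theorem 2(iii) includes a form of the known fact that a nontrivial analytic function has a negligible zero set (see Mityagin 2015). Our contribution is the proof of Theorem 1, and the reduction of Theorem 2(iii) to that fact.

### 1.5 Notations

The support of $\beta$ is $\operatorname{supp}\beta=\{b\in\mathcal B:\beta_b\neq0\}$. For $I\subset\mathcal B$, the matrix $X_I$ and the vector $\beta_I$ gather the blocks in $I$. We write $\partial f$ for the Jacobian of $f$ and $A^+$ for the pseudo-inverse of $A$. For $I=\operatorname{supp}\beta$, let

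$$
M(\beta)=X_I^TX_I+\operatorname{diag}\Big(\frac{\lambda}{\|\beta_b\|}\operatorname{Proj}_{\beta_b^\perp}\Big)_{b\in I},
$$

where $\operatorname{Proj}_{\beta_b^\perp}$ is the orthogonal projector onto $\beta_b^\perp$. Both terms are positive semidefinite, so

$$
M(\beta)w=0\quad\Longrightarrow\quad X_Iw=0\ \text{ and }\ w_b\in\mathbb R\beta_b\ \text{ for all }b\in I. \tag{2}
$$

Empty sums and products of empty matrices are zero. "Almost every" and "negligible" refer to Lebesgue measure.

### 1.6 Paper organization

Section 2 states the sensitivity results, and Section 3 their statistical consequences. Section 4 contains the proofs. The DOF theorem uses only Sections 4.1, 4.2 and 4.4.

## 2 Local Behavior of the Group Lasso

We begin with the result on which the DOF estimator rests.

**Theorem 1.** *For almost every $y\in\mathbb R^n$, the map $\widehat\mu$ is differentiable at $y$, and every solution $\beta$ of $\mathcal P(y)$, with support $I$, satisfies*

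$$
\partial\widehat\mu(y)=X_I\,M(\beta)^+X_I^T. \tag{3}
$$

Differentiability alone does not imply (3). Take $n=2$, $\lambda=1$ and $X=[e_1\ e_2\ e_1]$, with blocks $\{1,2\}$ and $\{3\}$. Then $\widehat\mu(y)=y-y/\|y\|$ for $\|y\|>1$, and its divergence at $y=(2,0)$ is $3/2$. Yet $\beta=(0,0,1)$ is a solution there, and for it the right side of (3) has trace $1$. Density points serve to exclude such observations.

To follow an individual solution as $y$ varies, we need two notions from Vaiter et al. (2012b).

**Assumption $(\mathbf A(\beta))$.** The family $(X_b\beta_b)_{b\in\operatorname{supp}\beta}$ is linearly independent.

By (2), this assumption makes $M(\beta)$ invertible.

**Definition 1.** For $I\subset\mathcal B$ and $b\notin I$, let $Z_{I,b}$ be the set of $y$ for which some $\beta$ with support $I$ satisfies

$$
X_g^T(y-X\beta)=\lambda\frac{\beta_g}{\|\beta_g\|}\quad(g\in I),\qquad \|X_b^T(y-X\beta)\|=\lambda .
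$$

The *transition space* is the closed set $\mathcal H=\bigcup_I\bigcup_{b\notin I}\operatorname{bd}Z_{I,b}$.

The set $Z_{I,b}$ is the one denoted by $\pi(\mathcal A_{I,b})$ in that paper.

**Theorem 2.**

*(i) For every $y$, some solution $\beta$ of $\mathcal P(y)$ satisfies $(\mathbf A(\beta))$.*

*(ii) Let $y\notin\mathcal H$, and let $\beta$ be any such solution, with support $I$. There are an open neighborhood $\mathcal O$ of $y$ and a real-analytic map $\gamma:\mathcal O\to\mathbb R^p$ with $\gamma(y)=\beta$ such that, for all $z\in\mathcal O$, the vector $\gamma(z)$ solves $\mathcal P(z)$, has support $I$, and satisfies*

$$
\partial\gamma_I(z)=M(\gamma(z))^{-1}X_I^T,\qquad \partial\gamma_{I^c}(z)=0. \tag{4}
$$

*Consequently $\widehat\mu$ is analytic, hence $C^1$, on $\mathbb R^n\setminus\mathcal H$, and $\operatorname{div}\widehat\mu(y)=\operatorname{tr}\big(X_IM(\beta)^{-1}X_I^T\big)$.*

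*(iii) The set $\mathcal H$ is negligible.*

The matrix $M(\beta)^{-1}X_I^T$ is the $d(y,\lambda)$ of Vaiter et al. (2012b). Their statement of (4) evaluates it at the base point $y$ throughout $\mathcal O$. This is a misprint, as block soft thresholding already shows.

## 3 Degrees of freedom and Risk Estimation

We now come to the main statistical result.

**Theorem 3.** *Let $y\sim\mathcal N(\mu_0,\sigma^2\mathrm{Id})$. Let $\widehat\beta(y)$ be any solution of $\mathcal P(y)$, and $I$ its support. Then*

$$
\widehat{df}=\operatorname{tr}\big(X_I\,M(\widehat\beta(y))^+X_I^T\big)
$$

*is an unbiased estimator of $df$, and*

$$
\mathrm{SURE}=\|y-\widehat\mu(y)\|^2-n\sigma^2+2\sigma^2\,\widehat{df}
$$

*is an unbiased estimator of the prediction risk $\mathbb E\|\widehat\mu(y)-\mu_0\|^2$.*

If the chosen solution satisfies $(\mathbf A)$, the pseudo-inverse is an inverse, and $\widehat{df}$ is the estimator of Vaiter et al. (2012b). If all blocks have size one, then $M=X_I^TX_I$ and $\widehat{df}=\operatorname{rank}X_I$, as in Tibshirani and Taylor (2012).

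## 4 Proofs

### 4.1 Preparatory lemmata

For $K\subset\mathcal B$, let $\mathcal P_K(y)$ be the problem $\mathcal P(y)$ with the constraint $\operatorname{supp}\beta\subset K$. Theorems 1 and 3 use only $K=\mathcal B$.

**Lemma 1.** *A vector $\beta$ supported in $K$ solves $\mathcal P_K(y)$ if and only if its residual $\rho=y-X\beta$ satisfies*

$$
\|X_b^T\rho\|\le\lambda\quad(b\in K),\qquad X_b^T\rho=\lambda\frac{\beta_b}{\|\beta_b\|}\quad(b\in\operatorname{supp}\beta). \tag{5}
$$

*All solutions have the same residual $r_K(y)$, and the map $r_K$ is $1$-Lipschitz.*

*Proof.* Condition (5) says that $X_b^T\rho$ is a subgradient of $\lambda\|\cdot\|$ at $\beta_b$ for each $b\in K$, which is the optimality condition. Let $\beta,\beta'$ be solutions at $y,y'$, with residuals $\rho,\rho'$. Monotonicity of subgradients gives $\langle\rho-\rho',X(\beta-\beta')\rangle\ge0$, that is, $\|\rho-\rho'\|^2\le\langle\rho-\rho',y-y'\rangle$. Hence $\|\rho-\rho'\|\le\|y-y'\|$. ∎

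Write $r=r_{\mathcal B}$, so that $\widehat\mu(y)=y-r(y)$ is Lipschitz.

We say that a set $S$ *surrounds* $y$ if, for every $h\in\mathbb R^n$, there are $s_j\downarrow0$ and $h_j\to h$ with $y+s_jh_j\in S$.

**Lemma 2.** *A Borel set $S\subset\mathbb R^n$ surrounds almost every one of its points.*

*Proof.* By Lebesgue's density theorem, for almost every $y\in S$, the fraction of the ball $B(y,s)$ lying outside $S$ tends to $0$ with $s$. Fix such a $y$, a vector $h$ and $\eta>0$. The ball $B(y+sh,s\eta)$ fills a fixed fraction of $B(y,s(\|h\|+\eta))$, so it meets $S$ for all small $s$. Now let $\eta\to0$. ∎

### 4.2 Proof of Theorem 1

For $I\subset\mathcal B$ and $0\le k\le n$, set

$$
\begin{aligned}
V_I(z)&=\operatorname{span}\{X_bX_b^Tr(z):b\in I\},\\
S_{I,k}&=\{z:\ \mathcal P(z)\text{ has a solution with support }I,\ \text{and }\dim V_I(z)=k\}.
\end{aligned}
$$

These finitely many sets are Borel. Indeed, $\dim V_I$ is a Borel function, and the pairs $(z,\beta)$ where $\beta$ solves $\mathcal P(z)$ with support $I$ form a locally closed set, whose projection is $\sigma$-compact.

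By Rademacher's theorem, the Lipschitz map $r$ is differentiable almost everywhere. By Lemma 2, we may therefore assume that $r$ is differentiable at $y$, and that every $S_{I,k}$ containing $y$ surrounds $y$.

Let $\beta$ be any solution of $\mathcal P(y)$. Let $I$ be its support, $k=\dim V_I(y)$ and $t_b=\|\beta_b\|/\lambda$. By (5), $\beta_b=t_bX_b^Tr(y)$ for $b\in I$, so $V_I(y)$ is spanned by the vectors $X_b\beta_b$. Fix $h\in\mathbb R^n$, put $u=\partial r(y)h$, and choose $z_j=y+s_jh_j\in S_{I,k}$ with $s_j\downarrow0$ and $h_j\to h$. We differentiate two consequences of (5) along this sequence.

1. For $b\in I$, we have $\|X_b^Tr(z_j)\|^2=\lambda^2=\|X_b^Tr(y)\|^2$. Subtracting, dividing by $s_j$ and passing to the limit gives

$$
X_b^Tu\perp\beta_b\qquad(b\in I). \tag{6}
$$

2. By (5), $\widehat\mu(z_j)\in V_I(z_j)$. Keeping the numbers $t_b$ fixed, define
$$
F(z)=\widehat\mu(z)-\sum_{b\in I}t_bX_bX_b^Tr(z).
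$$
Then $F(y)=0$ and $F(z_j)\in V_I(z_j)$. Thus the vectors $X_bX_b^Tr(z_j)$, $b\in I$, together with $F(z_j)/s_j$, have rank $k$. Rank cannot increase in the limit, and $\dim V_I(y)=k$. Therefore $\partial F(y)h=\lim F(z_j)/s_j$ belongs to $V_I(y)$. In other words, for some scalars $c_b$,

$$
h-u=X_Iw,\qquad\text{where }\ w_b=t_bX_b^Tu+c_b\beta_b. \tag{7}
$$

By (6), $t_b^{-1}\operatorname{Proj}_{\beta_b^\perp}w_b=X_b^Tu$. Together with (7), this gives

$$
M(\beta)w=X_I^T(h-u)+X_I^Tu=X_I^Th .
$$

So $w-M(\beta)^+X_I^Th$ lies in $\operatorname{Ker}M(\beta)$, which is contained in $\operatorname{Ker}X_I$ by (2). We conclude that

$$
\partial\widehat\mu(y)h=h-u=X_Iw=X_IM(\beta)^+X_I^Th. \qquad ∎
$$

### 4.3 Proof of Theorem 2

**Lemma 3.** *Each problem $\mathcal P_K(y)$ has a solution $\beta$ satisfying $(\mathbf A(\beta))$. For any such $\beta$, with support $I$, there is an analytic map $\gamma$ defined near $y$, with $\gamma(y)=\beta$, such that $\gamma(z)$ solves $\mathcal P_I(z)$, has support $I$, and satisfies (4). In particular, $r_I$ is analytic near $y$ and $r_I(y)=r_K(y)$.*

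*Proof.* Take a solution $\beta$ with the fewest nonzero blocks. A nontrivial relation $\sum_{b\in\operatorname{supp}\beta}c_bX_b\beta_b=0$ could be scaled so that $\max_b c_b=1$. The blocks $(1-c_b)\beta_b$ would then have the same residual, satisfy (5), and have a smaller support. Hence $(\mathbf A(\beta))$ holds.

For the second claim, consider the equation

$$
X_I^T(X_I\gamma_I-z)+\lambda\big(\gamma_b/\|\gamma_b\|\big)_{b\in I}=0 .
$$

It holds at $(\gamma_I,z)=(\beta_I,y)$, and its left side is analytic near this point. Its Jacobian in $\gamma_I$ is $M(\gamma)$, which is invertible at $\beta$. The analytic implicit function theorem (Krantz and Parks 2002) gives an analytic local solution $\gamma_I(z)$, with nonzero blocks and with Jacobian as in (4). Extended by zero, it solves $\mathcal P_I(z)$ by Lemma 1. ∎

**Statements (i) and (ii).** Apply Lemma 3 with $K=\mathcal B$. This gives (i) and the map $\gamma$. By Lemma 1, it remains to check that $\|X_b^Tr_I(z)\|\le\lambda$ for $b\notin I$ and $z$ near $y$. This inequality holds at $y$. If it is strict there, it persists by continuity. Otherwise $y\in Z_{I,b}$. Since $y\notin\mathcal H$, the point $y$ is then interior to $Z_{I,b}$, and the equality persists. The assertions about $\widehat\mu$ follow from $\widehat\mu=X\gamma$ near $y$.

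**Statement (iii).** For $J\subset\mathcal B$ and $g\in\mathcal B$, consider the closed set

$$
E_{J,g}=\{z:\|X_g^Tr_J(z)\|=\lambda\}.
$$

By Lemma 2, almost every $y$ is surrounded by each $E_{J,g}$ that contains it. We show that if such a $y$ is in the closure of $Z_{I,b}$, then it is in its interior. This gives $y\notin\mathcal H$.

*The equalities hold near $y$.* Let $g\in I\cup\{b\}$. Since $Z_{I,b}\subset E_{I,g}$, we have $y\in E_{I,g}$. Lemma 3 with $K=I$ provides $J\subset I$ such that $r_J$ is analytic near $y$ and $r_J(y)=r_I(y)$. Thus $y\in E_{J,g}$, and $f=\|X_g^Tr_J\|^2-\lambda^2$ vanishes on a set surrounding $y$.

If the Taylor series of $f$ at $y$ had a first nonzero homogeneous term $q$, of degree $m$, we would get $q(h)=\lim s_j^{-m}f(y+s_jh_j)=0$ for every $h$, which is absurd. So $f$ vanishes near $y$. Hence there is an open neighborhood $\mathcal O$ of $y$ on which $\|X_g^Tr_J\|=\lambda$ for all $g\in I\cup\{b\}$. By (5), $r_I=r_J$ on $\mathcal O$.

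*All blocks of $I$ can be made active.* Let $z\in\mathcal O$. For small $\eta>0$, the map $v\mapsto z-\eta X_IX_I^Tr_I(v)$ is a contraction of $\mathbb R^n$. Since $X_I^Tr_I$ is bounded by (5), its fixed point $v$ lies in $\mathcal O$ when $\eta$ is small enough.

Let $\beta$ solve $\mathcal P_I(v)$, and let $\rho=r_I(v)$. Define $\beta'$ by $\beta'_I=\beta_I+\eta X_I^T\rho$ and $\beta'_{I^c}=0$. Then $z-X\beta'=v-X\beta=\rho$. For $g\in I$, the block

$$
\beta'_g=(\|\beta_g\|/\lambda+\eta)\,X_g^T\rho
$$

is a positive multiple of $X_g^T\rho$, which has norm $\lambda$. Also $\|X_b^T\rho\|=\lambda$. Therefore $z\in Z_{I,b}$, and so $\mathcal O\subset Z_{I,b}$. ∎

### 4.4 Proof of Theorem 3

By Theorem 1, $\widehat{df}=\operatorname{div}\widehat\mu(y)$ almost surely, however the solution is chosen. In particular, $\widehat{df}$ is Lebesgue measurable. Applying (1) to $\widehat\mu$ gives

$$
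\sigma^2\,\mathbb E\,\widehat{df}=\mathbb E\langle\varepsilon,\widehat\mu(y)\rangle=\sigma^2df .
$$

The claim about SURE follows by taking expectations in

$$
\|\widehat\mu(y)-\mu_0\|^2=\|y-\widehat\mu(y)\|^2-\|\varepsilon\|^2+2\langle\varepsilon,\widehat\mu(y)-\mu_0\rangle. \qquad ∎
$$
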